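\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={16.5cm,22.25cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\UH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Step}[1]{\medskip\noindent\textsc{#1.}}

\begin{document}
\title[Unsolvability of the embeddability problem]{Unsolvability of the embeddability problem for rational self-maps of the disc and the ball}
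\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic self-map is embeddable if it is the time-one map of a continuous one-parameter semigroup. For linear-fractional self-maps of the unit disc this is decided by an explicit inequality. We prove that no such test exists in general. For every $d\ge2$, the set of embeddable rational self-maps of the disc of degree at most $d$ defines the integers, so it cannot be described in any o-minimal structure. In the unit ball of $\C^N$, $N\ge12$, no algorithm decides whether a given rational univalent self-map with coefficients in $\Q(i)$ is embeddable. For $N\ge13$ this remains true for self-maps without fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The embeddability problem asks how to recognize the holomorphic self-maps $\varphi$ of the unit disc $\D$, or of the unit ball $\B^N\subset\C^N$, which can be written as $\varphi=\phi_1$ for a continuous one-parameter semigroup $(\phi_t)$ of holomorphic self-maps. Explicit answers are rare. The model case is that of linear-fractional self-maps of $\D$, settled by Bracci, Contreras and D\'iaz-Madrigal \cite{BCD}: the answer is a single inequality involving the fixed points and the logarithm of the multiplier.

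For arbitrary univalent self-maps of $\D$, necessary and sufficient conditions of two kinds are known. The classical ones concern the Koenigs function; see Cowen \cite{Cowen} and Elin, Goryainov, Reich and Shoikhet \cite{EGRS}. More recently, Contreras, D\'iaz-Madrigal and Gumenyuk \cite{CDG,CDG2} related embeddability of a non-elliptic self-map to the structure of its centralizer near the identity, and Mino \cite{Mino} did the same in the elliptic case. All these conditions refer to an object obtained from $\varphi$ by an infinite process. As stressed in \cite{CDG,CDG2}, a usable condition on $\varphi$ itself is available in very few cases.

In this paper we show that the difficulty is intrinsic, and that it is already present for rational maps. Whether a rational map is a univalent self-map of $\D$ or of $\B^N$ is a semialgebraic condition on its coefficients, decidable by Tarski's algorithm. We prove that embeddability, in contrast, encodes the arithmetic of the integers.

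Results of this type are known for other problems. Arnold \cite{Arnold} proved that Lyapunov stability admits no algebraic criterion, and part (A) below is in that spirit. The idea of detecting integer solutions of an equation by an inequality between real functions goes back to Richardson \cite{Rich}; see \cite{Poonen} for many uses of Hilbert's tenth problem. The closest result on embedding into semigroups that we know is due to Cubitt, Eisert and Wolf \cite{CEW}, who proved that the embedding problem for stochastic matrices is NP-hard. Their reduction uses the choice of a branch of the matrix logarithm.

Our mechanism is different. A self-map close to an automorphism is embeddable when the rotation of tangent directions, accumulated along each orbit, stays below a small threshold. A pole just outside the disc produces a narrow peak of rotation. We choose the heights of several peaks so that the threshold is exceeded only by an orbit which visits all of them. Such an orbit exists when the distances between the peaks are integer multiples of the step of the map. These multiples become the unknowns of a Diophantine equation.

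Denote by $\mathcal E_d\subset\C^{2d+2}=\R^{4d+4}$ the set of coefficient vectors of those rational functions of degree at most $d$ which are embeddable self-maps of $\D$, and by $\mathcal P_d\subset\mathcal E_d$ the part formed by parabolic self-maps. Our results can be collected as follows; the logical terms are recalled in Section~\ref{S_prelim}.

\begin{theorem}\label{TH_main}
The following statements hold.
\begin{enumerate}
\item[(A)] {\rm(Corollary \ref{CR_two})} For every $d\ge2$, the set $\mathcal E_d$ defines $\Z$. In particular, it is not definable in any o-minimal structure.
\item[(B)] {\rm(Theorem \ref{TH_three})} For every $d\ge3$, the same is true of $\mathcal P_d$.
\item[(C)] {\rm(Corollary \ref{CR_families})} Consider families of rational univalent self-maps of $\D$ of degree at most $21$, whose coefficients are polynomials over $\Q(i)$ in a parameter from the open unit ball of $\R^{11}$. No algorithm decides whether all members of a given family are embeddable.
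\item[(D)] {\rm(Corollary \ref{CR_ball})} Let $N\ge12$. No algorithm decides whether a given rational univalent self-map of $\B^N$ with coefficients in $\Q(i)$ is embeddable. This holds for maps of bounded degree and, if $N\ge13$, for maps without fixed points.
\end{enumerate}
\end{theorem}

By (A), embeddability cannot be expressed by any finite formula in the coefficients built from algebraic operations, real exponentials and logarithms, arctangents, analytic functions restricted to compact boxes, inequalities and quantifiers. The bound $d\ge2$ is sharp, since the test of \cite{BCD} for $d=1$ is such a formula. We do not know whether embeddability of a single rational self-map of $\D$ with algebraic coefficients is decidable.

Section~\ref{S_prelim} contains the background. In Section~\ref{S_orbits} we rewrite the classical criteria as inequalities for sums along orbits. Section~\ref{S_disc} proves (A) and (B). In Section~\ref{S_family}, the core of the paper, we attach a family of self-maps to a Diophantine equation and prove (C). Section~\ref{S_ball} assembles this family into one self-map of the ball and proves (D). An algebraic lemma used there is proved in the Appendix.

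\section{Preliminaries}\label{S_prelim}

\subsection{Notation}
We write $\UH$ for the upper half-plane, $\N_0:=\N\cup\{0\}$, $\|\cdot\|$ for the Euclidean norm, and $f^{\circ n}$ for the $n$-th iterate of $f$. The principal branches are denoted by $\Log$ and $\Arg$. For $\Re\mu>0$ we put
$$\gamma(\mu):=\frac\pi2-|\Arg\mu|=\arcsin\frac{\Re\mu}{|\mu|}.$$

\subsection{One-parameter semigroups}
A continuous one-parameter semigroup in a domain is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps, continuous in $t$ for locally uniform convergence, with $\phi_0=\id$ and $\phi_{t+s}=\phi_t\circ\phi_s$. In $\B^N$, these semigroups are exactly the flows of holomorphic vector fields whose trajectories exist for all positive times \cite[Section 2.5]{Abate}. The vector field is called the generator.

We use two standard facts in one variable; see \cite[Chapters 9 and 10]{Book} and \cite{EGRS}. First, the generators of the non-trivial semigroups in $\UH$ with Denjoy--Wolff point $\infty$ are the holomorphic functions $G\not\equiv0$ with $\Im G\ge0$. Second, let $f$ be a univalent self-map of a disc $D$ centred at $0$, with $f(0)=0$, $\lambda:=f'(0)$, $|\lambda|<1$, and with Koenigs function $h:=\lim\lambda^{-n}f^{\circ n}$. Then $f$ is embeddable if and only if there is $\mu\in\C$ such that
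\begin{equation}\label{EQ_spiral}
e^{-\mu}=\lambda\qquad\text{and}\qquad\Re\frac{\mu\,h(w)}{w\,h'(w)}\ge0\quad\text{for all }w\in D.
\end{equation}
In that case $-\mu h/h'$ generates a semigroup whose time-one map is $f$.

\subsection{Definable and Diophantine sets}
A set is \emph{definable from} $E\subset\R^n$ if it can be obtained from $E$ and semialgebraic sets by finitely many Boolean operations, Cartesian products and coordinate projections. Suprema, limits and derivatives of definable functions are definable. We say that $E$ \emph{defines} $\Z$ if $\Z$ is definable from $E$.

An \emph{o-minimal structure} is a class of sets which contains the semialgebraic ones, is closed under the above operations, and in which every subset of $\R$ is a finite union of points and intervals. A set which defines $\Z$ belongs to no such class. The exponential and all analytic functions restricted to compact boxes generate an o-minimal structure $\R_{\rm an,exp}$ \cite{DM}.

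We also need the following form of the unsolvability of Hilbert's tenth problem.

\begin{theorem}[Matiyasevich; see Jones \cite{Jones}]\label{TH_nine}
For every recursively enumerable set $S\subset\N$ there is a polynomial $U\in\Z[a,l_1,\dots,l_9]$ such that $a\in S$ if and only if $U(a,\cdot)$ has a zero in $\N_0^9$.
\end{theorem}

\section{Embeddability and sums along orbits}\label{S_orbits}

The two propositions of this section are variants of the criteria in \cite{EGRS}.

\begin{proposition}\label{PR_ell}
Let $f$ be a holomorphic self-map of a disc $D$ centred at $0$, with $f(0)=0$ and $0<|f'(0)|<1$. Suppose that $q(w):=wf'(w)/f(w)$ satisfies $|q-1|<1$ in $D$. Put
$$\Theta:=\sum_{n\ge0}\Arg(q\circ f^{\circ n}),\qquad\mu_0:=-\Log f'(0).$$
Then $f$ is univalent, and the following statements hold.
\begin{enumerate}
\item[(A)] If $|\Theta|\le\gamma(\mu_0)$ in $D$, then $f$ is the time-one map of the semigroup generated by $-\mu_0w/\prod_{n\ge0}q(f^{\circ n}(w))$.
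\item[(B)] If $f$ is embeddable, then there is $\mu\in\mu_0+2\pi i\Z$ such that either $\Im\mu\le0$ and $\Theta\le\gamma(\mu)$ in $D$, or $\Im\mu>0$ and $\Theta\ge-\gamma(\mu)$ in $D$. Moreover, $\gamma(\mu)\le\gamma(\mu_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Re q>0$, the map $f$ is starlike and hence univalent. Logarithmic differentiation of $h=\lim f'(0)^{-n}f^{\circ n}$ gives $wh'/h=\prod_nq\circ f^{\circ n}$. Thus $\Arg\mu-\Theta$ is a continuous branch of the argument of $\mu h/(wh')$, and $\Theta(0)=0$. So the inequality in \eqref{EQ_spiral} is equivalent to $|\Arg\mu-\Theta|\le\pi/2$. Both statements follow, the last inequality because $|\Im\mu|\ge|\Im\mu_0|$.
\end{proof}

\begin{proposition}\label{PR_par}
Let $f(z)=z+a+\beta(z)$, where $a\in\UH$ and $\beta$ is a rational function with $\beta(\infty)=0$, $\sup_\UH|\beta|<\Im a$ and $\sup_\UH|\beta'|<1$. Put $\Theta:=\sum_{n\ge0}\Arg(f'\circ f^{\circ n})$. Then $f$ is a univalent parabolic self-map of $\UH$, and it is embeddable if and only if $0\le\Arg a-\Theta\le\pi$ in $\UH$.
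\end{proposition}

\begin{proof}
We have $\Re f'>0$, $f(z)/z\to1$ at $\infty$, and $\Im f(z)\ge\Im z+\kappa$ for some $\kappa>0$. This gives the first assertion. Since $|\beta'(z)|\le C(1+\Im z)^{-2}$, the derivatives $(f^{\circ n})'$ are uniformly bounded and converge to a zero-free function $Q$, which tends to $1$ as $\Im z\to\infty$. The function $G:=a/Q$ satisfies $G\circ f=f'G$. Hence, for a primitive $h$ of $1/G$, the difference $h\circ f-h$ is constant. Letting $\Im z\to\infty$ we see that it equals $1$. The inequality in the statement is equivalent to $\Im G\ge0$.

If it holds, then $G$ generates a semigroup $(\phi_t)$ with $h\circ\phi_t=h+t$. As $\Im h'<0$, the function $h$ is univalent, and so $\phi_1=f$.

Conversely, let $f=\phi_1$, and let $\widetilde G$ be the generator of $(\phi_t)$. Then $\Im\widetilde G\ge0$ and $\widetilde G\circ f=f'\widetilde G$, so $\widetilde G/G$ is constant on orbits. Two orbits $(z_n)$ and $(z_n')$ stay at bounded Euclidean distance while their imaginary parts tend to $\infty$. By the Schwarz--Pick Lemma, $\widetilde G(z_n)/\widetilde G(z_n')\to1$. Also $G\to a$ along orbits. Therefore $\widetilde G=cG$ with a constant $c$. Then $h\circ\phi_t=h+ct$, which forces $c=1$.
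\end{proof}

\section{Rational self-maps of the disc}\label{S_disc}

\subsection{Elliptic self-maps of degree two}
For $\omega=e^{i\theta}$ with $\theta\in(-\pi,\pi]\setminus\{0\}$, $r\in(0,1)$ and $c,s>0$, consider
$$\varphi_s(z):=(1-s)\,\omega z\Big(1+cs^2\,\frac{rz}{1-rz}\Big).$$
Let $c_*(\omega,r)$ be the supremum of those $c$ for which $\varphi_s$ is an embeddable self-map of $\D$ for all sufficiently small $s$.

\begin{theorem}\label{TH_two}
If $\omega$ is not a root of unity, then $c_*(\omega,r)=+\infty$. If $\omega$ is a primitive $p$-th root of unity, then
$$c_*(\omega,r)=\frac{r^{-p}-r^{p}}{|\theta|}.$$
\end{theorem}

\begin{proof}
Fix $\omega,r,c$, put $\lambda:=(1-s)\omega$, and let $s\to0$. All estimates are uniform in $z\in\D$. For small $s$ we have $|\varphi_s(z)|\le(1-s/2)|z|$, and Proposition~\ref{PR_ell} applies with
$$\Log q(z)=cs^2B(z)+O(s^4|z|),\qquad B(z):=\sum_{j\ge1}j(rz)^j.$$
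The orbit $z_n:=\varphi_s^{\circ n}(z)$ satisfies $\sum|z_n|\le2/s$. Hence
$$z_n=\lambda^nz\prod_{j<n}\big(1+O(s^2|z_j|)\big)=\lambda^nz\,(1+O(s)).$$
Since $B'$ is bounded in $\D$, it follows that
$$\sum_{n\ge0}\Log q(z_n)=cs^2\sum_{n\ge0}B(\lambda^nz)+O(s^2)=cs\sum_{j\ge1}\frac{js}{1-\lambda^j}\,(rz)^j+O(s^2).$$
The quotient $js/(1-\lambda^j)$ has modulus at most $j$. It tends to $1$ if $\omega^j=1$ and to $0$ otherwise. By dominated convergence, $\Theta/s\to0$ uniformly if $\omega$ is not a root of unity, and
$$\frac{\Theta(z)}s\to c\,\Im\frac{(rz)^p}{1-(rz)^p}\qquad\text{uniformly}$$
if $\omega$ has order $p$. The supremum and the infimum of the latter limit over $\D$ are $\pm c\,r^p/(1-r^{2p})$. Since $\gamma(\mu_0)/s\to1/|\theta|$, the result follows from Proposition~\ref{PR_ell}.
\end{proof}

\begin{corollary}\label{CR_two}
For every $d\ge2$, the set $\mathcal E_d$ defines $\Z$.
\end{corollary}

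\begin{proof}
The function $c_*$ is definable from $\mathcal E_d$. By Theorem~\ref{TH_two}, the set of $y>0$ such that, for some $\omega$, the function $c_*(\omega,\cdot)$ is finite and satisfies $(r\partial_r)^2c_*=y^2c_*$, is $\{2,3,\dots\}$.
\end{proof}

\begin{remark}
The set $\mathcal E_1$ is definable in $\R_{\rm an,exp}$. Indeed, automorphisms and non-elliptic linear-fractional self-maps are embeddable \cite{BCD}. Any other non-constant one is conjugate in $\D$ to $\lambda z/(1-(1-\lambda)\beta z)$, whose Koenigs function is $z/(1-\beta z)$. For this map \eqref{EQ_spiral} reduces to $|\beta\Log\lambda|\le-\log|\lambda|$.
\end{remark}

\subsection{Parabolic self-maps of degree three}
The next proof shows, in the simplest case, how an orbit measures the distance between two peaks.

\begin{theorem}\label{TH_three}
For every $d\ge3$, the set $\mathcal P_d$ defines $\Z$.
\end{theorem}

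\begin{proof}
We pass to $\UH$ by the Cayley transform. For $x\in\R$ and $\eps,\delta\in(0,1/2)$, let
$$\varphi(z):=z+1+i\delta+\delta\beta(z),\qquad\beta(z):=\frac{2i\eps^2}3\Big(\frac1{z+i\eps}+\frac1{z-x+i\eps}\Big).$$
In $\UH$ we have $|\beta|\le2/3$ and $|\beta'|\le4/3$, so Proposition~\ref{PR_par} applies. It suffices to prove that $x\in\Z$ if and only if, for every sufficiently small $\eps$, the map $\varphi$ is non-embeddable for all sufficiently small $\delta$. Let $(z_n)$ be an orbit and $u_n:=\Re z_n$, so that $|u_{n+1}-u_n-1|\le\delta$.

\Step{Case 1: $x\notin\Z$} Put $\varrho:=\operatorname{dist}(x,\Z)$. For $\delta$ small in terms of $x$, all differences $u_n-u_{n'}$ are at distance at least $\varrho/2$ from $x$. So at most one of the numbers $u_n$, $u_n-x$ $(n\ge0)$ lies in $(-\varrho/4,\varrho/4)$. Therefore
$$\sum_n|\beta'(z_n)|\le\frac23\sum_n\Big(\frac{\eps^2}{u_n^2+\eps^2}+\frac{\eps^2}{(u_n-x)^2+\eps^2}\Big)\le\frac23+O\Big(\frac{\eps^2}{\varrho^2}\Big).$$
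For small $\eps$ and $\delta$ we get $|\Theta|\le4\delta/5<\Arg(1+i\delta)$ in $\UH$, and $\varphi$ is embeddable.

\Step{Case 2: $x\in\Z$} Take $z_0:=-|x|+i\eps^2$. As $\delta\to0$ we have $z_n\to z_0+n$ for each $n$, while $u_n\ge u_0+n/2$. By dominated convergence,
$$\frac{\Theta(z_0)}\delta\to\sum_{n\ge0}\Im\beta'(z_0+n)=\frac43+O(\eps).$$
For small $\eps$ this limit exceeds $1$. Then $\Theta(z_0)>\Arg(1+i\delta)$ for all small $\delta$, and $\varphi$ is not embeddable.
\end{proof}

\section{Self-maps attached to a Diophantine equation}\label{S_family}

Fix $m,\Delta\in\N$ and put $k:=2\Delta+16$. Let $P\in\Z[l_1,\dots,l_m]$ have degree at most $\Delta$. Let $M$ be a positive integer not smaller than the sum $L(P)$ of the absolute values of the coefficients of $P$.

For $x=(\xi_1,\dots,\xi_m,u,v)\in\B^{m+2}$, put $\xi_0:=0$ and
\begin{gather*}
\tau:=\frac uM,\qquad\zeta:=1-\xi_1^2-\dots-\xi_m^2-u^2-v^2,\qquad A:=\tau^{k-2},\qquad\eps:=\tau^{2k-8},\\
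g:=\tau^{k-5}P\Big(\frac{\xi_1^2}{\tau^2},\dots,\frac{\xi_m^2}{\tau^2}\Big).
\end{gather*}
Further, let
\begin{align}
\nu&:=\frac\zeta M+\tau^{2k-2}-i\tau^k+\tau^{2k}\sum_{j=1}^m\xi_j^4,&\lambda&:=1-\nu,\label{EQ_nu}\\
\nu_j&:=\frac\zeta M+\eps+g^2+2i\tau^{k-2}\xi_j^2,&\lambda_j&:=1-\nu_j\qquad(0\le j\le m).\notag
\end{align}
All these are polynomials in $x$ over $\Q(i)$. On the disc $D_x:=\{w:|w|^2<1-\|x\|^2\}$ we define
\begin{equation}\label{EQ_f}
f_x(w):=\lambda w\Big(1+b\Big(\frac{w^2}\zeta\Big)\Big),\qquad b(W):=\frac{iA\eps^2}{2m+1}\sum_{j=0}^m\frac W{1-\lambda_jW}.
\end{equation}

For orientation, suppose that $x$ is real and $\zeta$ is negligible. Then $f_x$ turns $W=w^2/\zeta$ through an angle close to $2\tau^k$, and the $j$-th peak lies $\xi_j^2/\tau^2$ such steps from the $0$-th one. The term $g^2$ flattens the peaks unless these numbers nearly solve $P=0$. The last term of $\nu$ only serves to break symmetries in Section~\ref{S_ball}.

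\begin{theorem}\label{TH_family}
There is $M_0=M_0(m,\Delta)\in\N$ such that for $M\ge\max\{M_0,L(P)\}$ the following statements hold.
\begin{enumerate}
\item[(A)] For every $x\in\B^{m+2}$, the map $f_x$ is a self-map of $D_x$ satisfying the hypotheses of Proposition~\ref{PR_ell}.
\item[(B)] If $P$ has no zero in $\N_0^m$, then every $f_x$ satisfies the condition $|\Theta|\le\gamma(\mu_0)$ of Proposition~\ref{PR_ell}\,{\rm(A)}.
\item[(C)] If $P$ has a zero in $\N_0^m$, then $f_x$ is not embeddable for some real $x\in\B^{m+2}$.
\end{enumerate}
\end{theorem}

Until the proof of (C), the constants in $O(\cdot)$ depend only on $m$ and $\Delta$, and $o(1)$ denotes a quantity which tends to $0$ as $M\to\infty$, uniformly in $P$, $x$ and $w$. We always assume $M$ large in terms of $m$ and $\Delta$. Note that $|\tau|<1/M$. With $\sigma:=\|\Im x\|$, we have
\begin{equation}\label{EQ_zeta}
\Re\zeta=1-\|x\|^2+2\sigma^2,\qquad|\zeta|^2<2\Re\zeta,
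\end{equation}
the latter because $|1-\zeta|<1$. In particular,
\begin{equation}\label{EQ_W}
|w^2/\zeta|<\Re\zeta/|\zeta|\le1\qquad\text{for }w\in D_x.
\end{equation}

\begin{lemma}\label{LM_basic}
We have $\nu=o(1)$, $\nu_j=o(1)$, $|\lambda_j|<1$, and
\begin{gather}
\Re\nu=(1+o(1))\Big(\frac{\Re\zeta}M+|\tau|^{2k-2}\Big),\qquad|\nu|^2=o(\Re\nu),\label{EQ_Renu}\\
1-|\lambda_j|\ge(1-o(1))\big(|\eps|+|g|^2\big).\label{EQ_width}
\end{gather}
\end{lemma}

\begin{proof}
Each of $\tau^{k-1}$, $\tau^{k-4}$, $g$ is a real polynomial $p$ in $x$, of bounded degree, whose coefficients have absolute sum at most $1/M$. Thus $|p|\le1/M$, and comparing $p(x)$ with $p(\Re x)$ gives $\Im p=O(\sigma/M)$. By \eqref{EQ_zeta},
$$\Re p^2=|p|^2-2(\Im p)^2=|p|^2+o(\Re\zeta/M).$$
This applies to the terms $\tau^{2k-2}$, $\eps$ and $g^2$. Next, $|\Im z^n|\le n|z|^{n-1}|\Im z|$ and $|\Im\tau|\le\sigma/M$. Hence
\begin{align*}
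\Im\tau^k&=O\big(|\tau|^{k-1}\sigma/M\big)=o\big(|\tau|^{2k-2}+\sigma^2/M\big),\\
\Im(\tau^{k-2}\xi_j^2)&=O\big(|\tau|^{k-4}\sigma/M\big)=o\big(|\eps|+\sigma^2/M\big).
\end{align*}
We obtain the first relation in \eqref{EQ_Renu}, and likewise
$$\Re\nu_j=(1+o(1))\big(\Re\zeta/M+|\eps|+|g|^2\big)>0.$$
Using $|\zeta|^2<2\Re\zeta$, we find
\begin{align*}
|\nu|^2&=O\big(|\zeta|^2/M^2+|\tau|^{2k}\big)=o(\Re\nu),\\
|\nu_j|^2&=O\big(|\zeta|^2/M^2+|\eps|^2+|g|^4+|\tau|^{2k-4}\big)=o(\Re\nu_j).
\end{align*}
Finally, $1-|\lambda_j|\ge\Re\nu_j-|\nu_j|^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH_family}\,{\rm(A)}]
By Lemma~\ref{LM_basic}, the denominators in \eqref{EQ_f} do not vanish for $|W|<1$, and there
$$b(W)=O(|A\eps|)=O(|\tau|^{3k-10})=o(\Re\nu).$$
Consequently,
\begin{equation}\label{EQ_step}
\Log\big(\lambda(1+b(W))\big)=-\nu+o(\Re\nu).
\end{equation}
In particular $|f_x(w)|\le e^{-\Re\nu/2}|w|$. With $W=w^2/\zeta$, we have
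\begin{equation}\label{EQ_q}
q(w)-1=\frac{2Wb'(W)}{1+b(W)}=\frac1{1+b(W)}\cdot\frac{2iA}{2m+1}\sum_{j=0}^m\frac{\eps^2W}{(1-\lambda_jW)^2}.
\end{equation}
By \eqref{EQ_width} this is $O(|A|)$, so $|q-1|<1$.
\end{proof}

If $\tau=0$, then $f_x$ is linear and $\Theta\equiv0$. So assume $\tau\ne0$. Fix $w\in D_x$, and put $w_n:=f_x^{\circ n}(w)$ and $W_n:=w_n^2/\zeta$. By \eqref{EQ_step}, for all $n,n'\ge0$,
\begin{equation}\label{EQ_orbit}
W_n=W_{n'}\exp\big(-2(n-n')(\nu+\eta_{n,n'})\big),\qquad\eta_{n,n'}=o(\Re\nu).
\end{equation}
Put $\Gamma:=\Re\nu/|\nu|$. Since $\mu_0=-\Log\lambda=\nu+o(\Re\nu)$, we have $\gamma(\mu_0)\ge(1-o(1))\Gamma$. The next lemma says that an orbit meets each peak essentially once.

\begin{lemma}\label{LM_once}
There is an absolute constant $c>0$ with the following property. For each $j$, at most one $n\ge0$ satisfies $|1-\lambda_jW_n|<c|\nu|$, and the sum over all the other $n$ satisfies
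$$|A|\sum\frac{|\eps|^2|W_n|}{|1-\lambda_jW_n|^2}=O(|\tau|\,\Gamma).$$
\end{lemma}

\begin{proof}
Put $U_n:=\lambda_jW_n$. Let $n>n'$ and $|U_n|,|U_{n'}|\ge1/2$. If $(n-n')|\nu|\le1/2$, the exponent in \eqref{EQ_orbit} has modulus between $|\nu|$ and $2$. Otherwise, since $\Re\nu\ge|\nu|^2$,
$$|U_n/U_{n'}|\le e^{-(n-n')\Re\nu}\le e^{-|\nu|/2}.$$
In both cases $|U_n-U_{n'}|\ge2c|\nu|$ with a small absolute constant $c$. This proves the first claim.

By this separation, a disc of radius $2^ic|\nu|$ about $1$ contains $O(4^i)$ of the points with $|U_n|\ge1/2$. Summing over dyadic annuli, we see that the non-exceptional ones contribute $O(|\nu|^{-2}\log(1/|\nu|))$ to $\sum|W_n|/|1-U_n|^2$. The points with $|U_n|<1/2$ contribute $O(\sum|W_n|)=O(1/\Re\nu)=O(|\nu|^{-2})$. Since $|\nu|\ge\Re\nu\ge|\tau|^{2k-2}/2$, the quantity to be estimated, divided by $\Gamma$, is
$$O\Big(\frac{|\tau|^{5k-18}\log(1/|\nu|)}{|\nu|\Re\nu}\Big)=O\Big(|\tau|^{k-14}\log\frac1{|\tau|}\Big)=O(|\tau|).\qedhere$$
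\end{proof}

\begin{proof}[Proof of Theorem \ref{TH_family}\,{\rm(B)}]
Suppose that $|\Theta(w)|>\gamma(\mu_0)$ for some $x$ and $w\in D_x$. We shall find a zero of $P$ in $\N_0^m$. Put
$$p_j:=\sup_n\frac{|\eps|^2}{|1-\lambda_jW_n|^2}.$$
By \eqref{EQ_width}, $p_j\le1+o(1)$. As $|\Arg q|\le(1+o(1))|q-1|$, formula \eqref{EQ_q} and Lemma~\ref{LM_once} give
\begin{equation}\label{EQ_key}
(1-o(1))\,\Gamma\le\frac{2|A|}{2m+1}\sum_{j=0}^mp_j.
\end{equation}

\Step{Step 1: the orbit visits every peak}
If $|W_0|<1/2$, then $p_j\le4|\eps|^2$, and the right-hand side of \eqref{EQ_key} is $o(\Re\nu)=o(\Gamma)$. This is impossible. So $|W_0|\ge1/2$, and \eqref{EQ_W} gives $|\zeta|\le2\Re\zeta$. Hence
\begin{equation}\label{EQ_Anu}
|A\nu|\le o(1)\,\frac{\Re\zeta}M+(1+o(1))|\tau|^{2k-2}.
\end{equation}
By \eqref{EQ_Renu}, this implies $\Gamma\ge(1-o(1))|A|$. Now \eqref{EQ_key} yields $\sum_jp_j\ge m+\frac12-o(1)$. There are $m+1$ terms, each at most $1+o(1)$, so each exceeds $1/4$. Thus there are $n_0,\dots,n_m$ with
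\begin{equation}\label{EQ_hit}
|1-\lambda_jW_{n_j}|<2|\eps|,\qquad0\le j\le m.
\end{equation}

\Step{Step 2: the parameters nearly solve the equation}
Inequality \eqref{EQ_key} also gives $\Re\nu\le3|A\nu|$. Together with \eqref{EQ_Renu} and \eqref{EQ_Anu}, this shows that
\begin{equation}\label{EQ_small}
\zeta/M=O(|\tau|^{2k-2}),\qquad\nu=-i\tau^k+O(|\tau|^{2k-2}),\qquad\Re\nu=O(|\tau|^{2k-2}).
\end{equation}
Put $y_j:=\xi_j^2/\tau^2$ and $y:=(y_1,\dots,y_m)$. From \eqref{EQ_width} and \eqref{EQ_hit} we get $|g|^2\le2|\eps|$. Since $g^2=\eps P(y)^2/\tau^2$, it follows that
\begin{equation}\label{EQ_Py}
|P(y)|\le2|\tau|.
\end{equation}

\Step{Step 3: the numbers $y_j$ are close to integers}
By Step 2 and $|\tau^ky_j|^2\le|\eps|$, we have $\lambda_j=\exp(-2i\tau^ky_j+O(|\eps|))$. As $y_0=0$, \eqref{EQ_hit} gives
$$W_{n_j}/W_{n_0}=\exp\big(2i\tau^ky_j+O(|\eps|)\big).$$
Put $l_j:=n_j-n_0$. All the moduli $|W_{n_j}|$ lie in $(1-2|\eps|,1)$. So \eqref{EQ_orbit} implies $|l_j|\Re\nu=O(|\eps|)$, whence $l_j=O(|\tau|^{-6})$. By \eqref{EQ_orbit} and \eqref{EQ_small},
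$$W_{n_j}/W_{n_0}=\exp\big(2i\tau^kl_j+O(|\eps|)\big).$$
Both exponents are $o(1)$, so they coincide. Therefore
\begin{equation}\label{EQ_close}
l_j-y_j=O(|\tau|^{k-8}).
\end{equation}

\Step{Step 4: conclusion}
By \eqref{EQ_zeta}, \eqref{EQ_small} and $M<1/|\tau|$, we have $\sigma=O(|\tau|^{k-2})$. Hence $|\Im(\xi_j/\tau)|\le2\sigma/|\tau|^2=o(1)$, and so $\Re y_j\ge-o(1)$. Thus $l:=(l_1,\dots,l_m)\in\N_0^m$.

On the segment from $y$ to $l$ all coordinates are $O(|\tau|^{-2})$, so the gradient of $P$ is $O(M|\tau|^{-2\Delta})=O(|\tau|^{-2\Delta-1})$. By \eqref{EQ_Py} and \eqref{EQ_close},
$$|P(l)|\le2|\tau|+O(|\tau|^{k-2\Delta-9})<1.$$
Since $P(l)$ is an integer, $P(l)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH_family}\,{\rm(C)}]
Let $P(l)=0$ with $l\in\N_0^m$, and put $l_0:=0$. In this proof $M$ is fixed, and $O$ and $o$ refer to $\tau\to0^+$. Take $u:=M\tau$ and $\xi_j:=\tau\sqrt{l_j}$, and choose $v>0$ so that $\zeta=\tau^{2k}$. Then $x$ is a real point of $\B^{m+2}$, and $W=w^2/\zeta$ covers $\D$ as $w$ runs through $D_x$. Moreover, $g=0$ and
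$$\mu_0=\nu+O(\tau^{2k})=\tau^{2k-2}-i\tau^k+O(\tau^{2k}),\qquad\lambda_j=1-\eps-2il_j\tau^k+o(\eps).$$
In particular, $\Gamma/A\to1$ and $\gamma(\mu_0)/A\to1$.

Fix $\alpha$ with $\Re\alpha>0$, and choose $w$ so that $W_0=1-\eps\alpha$. By \eqref{EQ_orbit},
$$W_{l_j}=W_0\exp\big(2il_j\tau^k+o(\eps)\big),\qquad\text{so}\qquad1-\lambda_jW_{l_j}=\eps(1+\alpha+o(1)).$$
Since $\eps=o(|\nu|)$, the index $l_j$ is the exceptional one for $j$ in Lemma~\ref{LM_once}. That lemma and \eqref{EQ_q} give $\sum_n|q(w_n)-1|=O(A)$ and
$$\sum_n(q(w_n)-1)=iA\,\frac{2m+2}{2m+1}\,\frac1{(1+\alpha)^2}+o(A).$$
As $\Arg q=\Im(q-1)+O(|q-1|^2)$, we obtain
$$\frac{\Theta(w)}A\to\frac{2m+2}{2m+1}\,\Re\frac1{(1+\alpha)^2}.$$
The limit exceeds $1$ for a small $\alpha>0$, and it is negative for $\alpha=1+4i$.

Let $\mu\in\mu_0+2\pi i\Z$. If $\Im\mu\le0$, the first choice of $\alpha$ violates $\Theta\le\gamma(\mu)$, because $\gamma(\mu)\le\gamma(\mu_0)$. If $\Im\mu>0$, then $\Im\mu\ge\pi$ and $\gamma(\mu)\le\Re\mu_0=o(A)$, so the second choice violates $\Theta\ge-\gamma(\mu)$. By Proposition~\ref{PR_ell}\,(B), $f_x$ is not embeddable when $\tau$ is small.
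\end{proof}

\begin{corollary}\label{CR_families}
Statement {\rm(C)} of Theorem~\ref{TH_main} holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{TH_nine} to a recursively enumerable set $S$ which is not decidable. Take $m:=9$, $\Delta:=\deg U$, $P:=U(a,\cdot)$ and $M:=M_0+L(P)$. Since $M_0$ is one fixed integer, the construction is computable from $a$.

For real $x\in\B^{11}$, the substitution $w=\sqrt\zeta\,z$ conjugates $f_x$ to the self-map $z\mapsto\lambda z(1+b(z^2))$ of $\D$. Its degree is at most $2m+3=21$, and its coefficients are polynomials in $x$ over $\Q(i)$. By Theorem~\ref{TH_family}, all these maps are embeddable if and only if $a\notin S$.
\end{proof}

\section{Self-maps of the ball}\label{S_ball}

Let $M\ge\max\{M_0,L(P)\}$. The discs $D_x$ are the fibres of $\B^{m+3}$ over $\B^{m+2}$. By Theorem~\ref{TH_family}\,(A), the formula
$$\varphi_P(x,w):=(x,f_x(w))$$
defines a rational univalent self-map of $\B^{m+3}$. Its coefficients lie in $\Q(i)$, and its degree is bounded in terms of $m$ and $\Delta$.

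\subsection{Self-maps with fixed points}

\begin{theorem}\label{TH_ball}
The map $\varphi_P$ is embeddable if and only if $P$ has no zero in $\N_0^m$.
\end{theorem}

\begin{proof}
Suppose that $P$ has no zero, and write $q_x$ for the function \eqref{EQ_q}. The function
$$G(x,w):=\frac{w\Log\lambda(x)}{\prod_{n\ge0}q_x(f_x^{\circ n}(w))}$$
is holomorphic in $\B^{m+3}$, because the product converges locally uniformly. By Theorem~\ref{TH_family}\,(B) and Proposition~\ref{PR_ell}\,(A), each $G(x,\cdot)$ generates a semigroup in $D_x$ with time-one map $f_x$. Hence the vector field $(0,G)$ generates a semigroup in $\B^{m+3}$ which fixes the origin and has time-one map $\varphi_P$.

Conversely, let $\varphi_P=\Phi_1$ for a continuous semigroup $(\Phi_t)$. The iterates of $\varphi_P$ converge to the projection $(x,w)\mapsto(x,0)$, so each $\Phi_t$ commutes with this projection. That is,
$$\Phi_t(x,w)=\big(T_t(x),F_t(x,w)\big),\qquad F_t(x,0)=0.$$
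Here $(T_t)$ is a continuous semigroup in $\B^{m+2}$ with $T_1=\id$, so it extends to a group of automorphisms.

Put $c_t(x):=\partial_wF_t(x,0)$. For $0\le t\le1$ the chain rule gives $c_{1-t}(T_t(x))\,c_t(x)=\lambda(x)\ne0$. Differentiating $\varphi_P\circ\Phi_t=\Phi_t\circ\varphi_P$ in $w$ at $w=0$, and cancelling $c_t$, we get $\lambda\circ T_t=\lambda$. By Lemma~\ref{LM_sym}, $T_t=\id$ for all $t$. So $(F_t(x,\cdot))$ is a semigroup in $D_x$ with time-one map $f_x$, for every $x$. By Theorem~\ref{TH_family}\,(C), $P$ has no zero in $\N_0^m$.
\end{proof}

\subsection{Self-maps without fixed points}
The Cayley transform, which is rational over $\Q$, identifies $\B^{m+4}$ with the Siegel domain $\{(z,y)\in\C\times\C^{m+3}:\Re z>\|y\|^2\}$. On this domain we define
$$\psi_P(z,y):=\big(4z,\;2\sqrt z\,\varphi_P(y/\sqrt z)\big).$$
Since $k$ is even, the polynomials $\zeta,A,\eps,\lambda,\lambda_j$ are even in $x$. Hence $\varphi_P$ is odd, and $\psi_P$ is rational over $\Q(i)$. In the coordinates $z$ and $Y=(x,w):=y/\sqrt z$, the domain and the map become
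$$\Omega:=\big\{(z,Y):\Re z>0,\ \|Y\|^2<\Re z/|z|\big\},\qquad\psi_P(z,Y)=(4z,\varphi_P(Y)).$$
As $\|\varphi_P(Y)\|\le\|Y\|$, this is a univalent self-map. It has no fixed points; in fact, it is hyperbolic.

\begin{theorem}\label{TH_hyp}
The map $\psi_P$ is embeddable if and only if $P$ has no zero in $\N_0^m$.
\end{theorem}

\begin{proof}
If $P$ has no zero, let $(\Phi_t)$ be the semigroup constructed above. It fixes the origin, so by the Schwarz Lemma $(z,Y)\mapsto(4^tz,\Phi_t(Y))$ is a semigroup in $\Omega$. Its time-one map is $\psi_P$.

Conversely, let $\psi_P=\Psi_1$ for a continuous semigroup $(\Psi_t)$. By Theorem~\ref{TH_family}\,(C), it is enough to show that every $f_x$ is embeddable.

\Step{Step 1: the semigroup permutes the fibres}
Let $\Omega_0:=\Omega\cap\{w=0\}$, and let $\pi:\Omega\to\Omega_0$ be the projection. The restriction $\Lambda(z,x):=(4z,x)$ of $\psi_P$ is an automorphism of $\Omega_0$. We have $\Omega_0=\bigcap_n\psi_P^{\circ n}(\Omega)$, so every $\Psi_t$ restricts to a self-map $T_t$ of $\Omega_0$.

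For $p\in\Omega$, the Kobayashi distance between $\psi_P^{\circ n}(p)$ and $\psi_P^{\circ n}(\pi(p))$ tends to $0$. Applying $\pi\circ\Psi_t$, we see that the same is true of $\Lambda^{\circ n}(\pi(\Psi_t(p)))$ and $\Lambda^{\circ n}(T_t(\pi(p)))$. Since $\Lambda$ is an isometry, $\pi\circ\Psi_t=T_t\circ\pi$.

As $T_1=\Lambda$, the maps $T_t$ are automorphisms commuting with $\Lambda$. So they fix the points $0$ and $\infty$ of the Siegel domain $\Omega_0$, and hence they are dilations composed with unitary maps. Thus
$$\Psi_t(z,x,w)=\big(4^tz,\;R_tx,\;F_t(z,x,w)\big),\qquad F_t(z,x,0)=0,$$
where $(R_t)$ is a one-parameter unitary group.

\Step{Step 2: $R_t=\id$}
From now on let $z>0$. The fibre over $(z,x)$ is then $D_x$, and $D_{R_tx}=D_x$. Put $c_t(z,x):=\partial_wF_t(z,x,0)$ for $0\le t\le1$. As before $c_t\ne0$, and $|c_t|\le1$ by the Schwarz Lemma. Commutation with $\psi_P$ gives
$$c_t(4z,x)=\frac{\lambda(R_tx)}{\lambda(x)}\,c_t(z,x).$$
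The sequence $c_t(4^nz,x)$, $n\in\Z$, is bounded, so $|\lambda(R_tx)/\lambda(x)|=1$. This quotient is holomorphic in $x$ and equals $1$ at $x=0$, so it is identically $1$. By Lemma~\ref{LM_sym}, $R_t=\id$. It follows that $c_t(4z,x)=c_t(z,x)$.

\Step{Step 3: averaging}
Fix $x$ and drop it from the notation. Let $h$ be the Koenigs function of $f=f_x$. By commutation,
$$h(F_t(z,w))=\lambda^{-n}h\big(F_t(4^nz,f^{\circ n}(w))\big).$$
The functions $F_t(4^nz,\cdot)$ are uniformly bounded, vanish at $0$, and have derivative $c_t(z)$ there. Letting $n\to\infty$, we get $h(F_t(z,w))=c_t(z)h(w)$.

Put $\kappa(z):=-\partial_tc_t(z)|_{t=0}$. Differentiating $|F_t(z,w)|^2\le|w|^2$ at $t=0$ gives
$$\Re\frac{\kappa(z)\,h(w)}{w\,h'(w)}\ge0\qquad\text{for all }z>0,\ w\in D_x.$$
The same inequality holds with $\mu:=\int_0^1\kappa(4^t)\,dt$ in place of $\kappa(z)$. From $c_{t+s}(z)=c_s(4^tz)\,c_t(z)$ we get $e^{-\mu}=c_1(1)=\lambda$. By \eqref{EQ_spiral}, $f_x$ is embeddable.
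\end{proof}

\begin{corollary}\label{CR_ball}
Let $N\ge12$ and let $S\subset\N$ be recursively enumerable. There is a computable sequence $(\varphi_a)_{a\in\N}$ of rational univalent self-maps of $\B^N$, of bounded degree and with coefficients in $\Q(i)$, such that
$$\varphi_a\ \text{is embeddable}\quad\Longleftrightarrow\quad a\notin S.$$
If $N\ge13$, the maps can be chosen without fixed points. In particular, statement {\rm(D)} of Theorem~\ref{TH_main} holds.
\end{corollary}

\begin{proof}
Take $U$ from Theorem~\ref{TH_nine}, and regard $P:=U(a,\cdot)$ as a polynomial in $m=N-3\ge9$ variables. Put $\Delta:=\deg U$, $M:=M_0+L(P)$ and $\varphi_a:=\varphi_P$, and apply Theorem~\ref{TH_ball}. For the second assertion use $m=N-4$, the map $\psi_P$ and Theorem~\ref{TH_hyp}. Finally, take $S$ undecidable.
\end{proof}

\begin{remark}
If $S$ is undecidable, its complement is not recursively enumerable. So for any recursively axiomatized theory whose theorems about embeddability are true, some $\varphi_a$ is embeddable but cannot be proved to be so in that theory.
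\end{remark}

\begin{remark}
Theorems~\ref{TH_ball} and \ref{TH_hyp} hold for every $m\ge1$. The dimension $12$ comes only from the number of unknowns in Theorem~\ref{TH_nine}, and any reduction of that number lowers it by the same amount.
\end{remark}

\section{Appendix}

The following lemma was used twice in Section~\ref{S_ball}.

\begin{lemma}\label{LM_sym}
Let $\lambda=1-\nu$ be as in \eqref{EQ_nu}, and let $(T_t)$ be a continuous one-parameter group of automorphisms of $\B^{m+2}$ with $\lambda\circ T_t=\lambda$ for $0\le t\le1$. Then $T_t=\id$ for all $t$.
\end{lemma}

\begin{proof}
The generator of $(T_t)$ has the form $V(x)=a+Bx-\langle x,a\rangle x$, with a vector $a$ and a matrix $B$; see \cite[Section 1]{BCD}. Regarded as a derivation, it satisfies $V\nu=0$. The non-constant homogeneous components of $\nu$ are non-zero multiples of
$$\xi_1^2+\dots+\xi_m^2+u^2+v^2,\qquad u^k,\qquad u^{2k-2},\qquad u^{2k}\sum_j\xi_j^4.$$
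The terms of degree $2k+5$ in $V\nu$ form a non-zero multiple of $\langle x,a\rangle\,u^{2k}\sum_j\xi_j^4$. Hence $a=0$. So $V$ is linear, and it annihilates each homogeneous component of $\nu$.

The second component gives $Vu=0$. The last one then gives $\sum_j\xi_j^3\,V\xi_j=0$. The $V\xi_j$ are linear forms, and the monomials $\xi_j^3x_i$, where $x_i$ runs through the coordinates, are pairwise distinct. Thus $V\xi_j=0$ for all $j$. The first component now gives $Vv=0$. Therefore $V=0$.
\end{proof}

\end{document}
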